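# Thermodynamic topology of Kerr-Sen and Myers-Perry black holes via Rényi statistics: the range of the Rényi/AdS correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically flat black holes with Rényi entropy have been found, in a number of examples, to carry the same topological number as their AdS counterparts with Gibbs-Boltzmann (GB) entropy. We determine when this correspondence holds. We derive both numbers in closed form for the dyonic Kerr-Sen black hole in all eight ensembles, and for Myers-Perry black holes in every dimension D, with arbitrary spins, in every mixed ensemble. The numbers agree at fixed nonzero angular momenta. They can differ when an angular velocity is fixed below the Hawking-Reall bound, or when a dyon lies in an explicit temperature window, and we list all such cases. We then settle the question of reentrant transitions and triple points. With Rényi entropy, Myers-Perry black holes have a triple point in every D ≥ 6. The singly spinning black hole has a reentrant transition in D = 6 and 7, but only one stable branch in D ≥ 8, where Kerr-AdS still admits two. All results are analytic.

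## I. Introduction

The Kerr-Sen black hole (BH) is the charged rotating solution of low energy heterotic string theory [1]. Its dyonic and AdS extensions and their thermodynamics are given in [2]. In higher dimensions its neutral counterparts are the Myers-Perry and Kerr-AdS BHs [3,4]. For D ≥ 6, Kerr-AdS BHs show reentrant phase transitions [5,6] and triple points [7].

The Rényi entropy of a BH is $S_R=\lambda^{-1}\ln(1+\lambda S)$, where $S$ is the Bekenstein-Hawking entropy. For $\lambda>0$ it stabilizes large asymptotically flat BHs and produces phase transitions like those in AdS [8,9]. This has led to the proposal that $\lambda$ plays the role of a cosmological constant [9].

Wei, Liu and Mann assigned a topological number $W$ to a BH family by treating equilibrium states as zeros of a vector field [10,11]; see [12] for a review. Zhang, Chen, Hassanabadi, Long and Yang [13] found, at sample parameter values, that the Rényi number $W_R$ of the Kerr-Sen and dyonic Kerr-Sen BHs equals the GB number $W_{AdS}$ of their AdS extensions. The same equality was found for static charged BHs [14,15] and for singly rotating ones [15]. On the AdS side there are further results for Kerr-AdS [16,17] and Kerr-Sen-AdS [18], including numerical examples in several ensembles [19]. Ref. [13] asks whether the correspondence extends to other systems, in particular those with reentrant transitions and triple points. The rotating tests in [13,15] hold metric parameters fixed, so their zeros are in general not equilibrium states of a thermodynamic ensemble.

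Here we fix conserved charges or their potentials, and give necessary and sufficient conditions for $W_R=W_{AdS}$. Section II sets up the method and treats the dyonic Kerr-Sen BH. Section III treats its AdS extension and compares the two. Section IV gives the topological number, reentrant transitions and triple points of Myers-Perry BHs. Section V compares them with Kerr-AdS, and Section VI concludes.

## II. Dyonic Kerr-Sen BH via Rényi statistics

We keep the inverse AdS radius $g=1/l$ in the formulas, with $g=0$ for flat space. The horizons are the zeros of [2]

$$\Delta=(1+g^2R)(R+a^2)-2m(r-d)+p^2+q^2,\qquad R=r^2-2dr-k^2, \tag{1}$$

where $d=(p^2-q^2)/2m$ and $k=pq/m$. The Kerr-Sen BH is the case $p=0$. With $\Xi=1-g^2a^2$, the mass, angular momentum, electric and magnetic charges and entropy in the frame at rest at infinity are

$$M=\frac m{\Xi^2},\quad J=aM,\quad Q=\frac q\Xi,\quad P=\frac p\Xi,\quad S=\frac{\pi(R_++a^2)}{\Xi}.$$

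Put $s=S/\pi$ and $x=1+g^2s$. Eliminating $r-d$ from $\Delta=0$ with $(r-d)^2=R+(p^2+q^2)^2/4m^2$ gives the mass formula of [2],

$$M^2=x\left(\frac{xs}4+\frac{J^2}s+\frac{Q^2+P^2}2\right). \tag{2}$$

Conversely, any $s>0$ and any $J,Q,P$ give $a=J/M$ with $R_+=s-a^2x>0$ and $\Xi>0$. The points with $T=\partial M/\partial S>0$ are the nonextremal BHs.

An ensemble fixes, for each conserved charge $Z_a$, either $Z_a$ or its potential $\mu_a$. Let $A$ be the set of charges whose potentials are fixed. The off-shell free energy and the vector field are

$$\mathcal F=M-\sum_{a\in A}\mu_aZ_a-\frac{S_R}\tau,\qquad 
\phi=\left(\frac{\partial\mathcal F}{\partial S},\ \frac{\partial\mathcal F}{\partial Z_A},\ -\cot\Theta\csc\Theta\right). \tag{3}$$

GB statistics is the case $\lambda=0$. The zeros of $\phi$ are exactly the BHs with potentials $\mu_A$ and

$$T_R\equiv(1+\lambda S)T=1/\tau .$$

A nondegenerate zero has winding number

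$$w=\operatorname{sgn}\det\operatorname{Hess}\mathcal F=\operatorname{sgn}\frac{\partial(T_R,\mu_A)}{\partial(S,Z_A)} .$$

The sum $W=\sum w$ is the Brouwer degree of $\phi$. It is defined whenever the zero set is compact, and it is constant under deformations that keep the zeros in a compact set. For empty $A$ it is the number of [10].

The eight ensembles of the dyon can be treated together with the following notation:

- $\mathcal Q^2$ is the sum of the squares of those charges among $Q,P$ that are fixed.
- $(1-\alpha)/2$ is the sum of the squares of those electric and magnetic potentials that are fixed.
- In the formulas below we set $\Omega=0$ if $J$ is fixed, and $J=0$ if the angular velocity $\Omega$ is fixed.

At fixed $s$, Eq. (2) has the form $M=(M_0^2+\sum_AZ_a^2/e_a)^{1/2}$, with $e_J=s/x$ and $e_Q=e_P=2/x$. This is strictly convex in $Z_A$. Hence $M-\sum_A\mu_aZ_a$ has a stationary point exactly when $\sum_Ae_a\mu_a^2<1$. That point is a minimum, with value $H=M_0(1-\sum_Ae_a\mu_a^2)^{1/2}$. Explicitly,

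$$H^2=\left(\frac{s(1+g^2s)}4+\frac{J^2}s+\frac{\mathcal Q^2}2\right)(\alpha+\gamma s),\qquad \gamma=g^2-\Omega^2, \tag{4}$$

on the interval where $s>0$ and $\alpha+\gamma s>0$.

Along this interval $\pi T=dH/ds$. The $Z_A$ block of the Hessian is positive, so $w=\operatorname{sgn}(dT_R/ds)$. The usual endpoint rule [11,20] then gives

$$W=\theta(T_+-1/\tau)-\theta(T_--1/\tau), \tag{5}$$

where $\theta$ is the step function and $T_\pm$ are the limits of $T_R$ at the upper and lower ends of the interval. Throughout the paper we leave out the boundary values $\alpha=0$, $1/\tau=T_-$ and $|\Omega|=g>0$, across which $W$ can jump.

For $\alpha>0$ the lower end is $s=0$, and Eq. (4) gives

$$T_-(g)=\begin{cases}-\infty,&J\ne0,\\[2pt] \dfrac{\alpha+2(g^2-\Omega^2)\mathcal Q^2}{4\pi\sqrt{2\alpha}\,\mathcal Q},&J=0,\ \mathcal Q>0,\\[6pt] +\infty,&J=\mathcal Q=0.\end{cases} \tag{6}$$

For $\alpha=1$ and $\Omega=0$, the middle line is the boundary temperature found by Wu [20].

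Now set $g=0$. If $\alpha<0$, there is no BH and $W_R=0$. Let $\alpha>0$. If $\Omega=0$, then $T\simeq\sqrt\alpha/(4\pi\sqrt s)$ at large $s$, so $T_+=+\infty$ for $\lambda>0$ and $T_+=0$ for $\lambda=0$. If $\Omega\ne0$, the interval ends at $s=\alpha/\Omega^2$. There $H$ vanishes like a square root, so $T_+=-\infty$.

**Result 1.** For $\alpha>0$ and every $\lambda>0$,

$$W_R=\delta_{\Omega,0}-\theta\big(T_-(0)-1/\tau\big). \tag{7}$$

Rényi statistics thus raises the GB number by one at fixed $J$, and leaves it unchanged at fixed $\Omega\neq0$.

## III. Dyonic Kerr-Sen-AdS BH via GB statistics

Let $g>0$ and $\lambda=0$, and first take $\alpha>0$. If $|\Omega|<g$, then $H$ grows like $s^{3/2}$ and $T_+=+\infty$. If $|\Omega|>g$, the interval ends at $s=\alpha/|\gamma|$ and $T_+=-\infty$. Hence

$$W_{AdS}=\theta(g-|\Omega|)-\theta\big(T_-(g)-1/\tau\big). \tag{8}$$

For $\alpha<0$ the interval is empty unless $\gamma>0$. In that case it is $s>|\alpha|/\gamma$, and $T_\pm=+\infty$. Either way $W_{AdS}=0=W_R$. For $\alpha>0$ we subtract (7) from (8).

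**Result 2.** Compare the two theories at the same temperature, fixed charges and fixed potentials, with $\alpha>0$. For all $\lambda,g>0$,

$$W_{AdS}-W_R=\mathbf 1\big[\,0<|\Omega|<g\,\big]-\mathbf 1\big[\,T_-(0)<1/\tau<T_-(g)\,\big]. \tag{9}$$

Here $\mathbf 1[\cdot]$ is one if the condition holds and zero otherwise. The temperature window is nonempty only for $J=0$ and $\mathcal Q>0$, when $T_-(g)-T_-(0)=g^2\mathcal Q/(2\pi\sqrt{2\alpha})$.

At fixed $J\ne0$ both numbers equal 1, which proves the correspondence there for all parameters. In the grand canonical ensemble with $\Omega$ nonzero and below the Hawking-Reall bound $|\Omega|=g$ [21], we have $W_R=-1$ and $W_{AdS}=0$ at every temperature. No identification of $\lambda$ with $g$ removes this difference. A nonzero $\Omega$ bounds the entropy of a flat BH, and $\lambda$ cannot lift the bound, whereas the cosmological constant does.

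The equality also fails in the prescription of [13], which varies $r_+$ at fixed $a,d,k,p,q$. Put $\rho=r_+-d>0$ and $c^2=d^2+k^2$. Then Eq. (1) gives

$$2m=g^2\rho^3+\big[1+g^2(a^2-2c^2)\big]\rho+\frac{C_g}\rho,\qquad C_g=a^2+p^2+q^2-c^2+g^2c^2(c^2-a^2).$$

Assume $\pi\lambda(c^2-a^2)<1$, so that $S_R$ is defined for all $\rho>0$. In both theories $\partial\mathcal F/\partial\rho$ is positive at large $\rho$ and has the sign of $-C_g$ at small $\rho$. This prescription therefore gives $W_R=\theta(C_0)$ and $W_{AdS}=\theta(C_g)$.

The second parameter set of [13] is $a=q=0.1$, $d=p=0.2$, for which $k=2dpq/(p^2-q^2)=4/15$. It has $C_g=(91g^2-414)/8100$. Both numbers vanish at the pressure used there, where $g^2\approx0.84$, but they differ for $414/91<g^2<100$.

## IV. Myers-Perry BH via Rényi statistics

Write $D=2N+1+\epsilon\ge4$ with $\epsilon\in\{0,1\}$. We again keep $g\ge0$. A solution is labelled by its horizon radius $r$ and $N$ rotation parameters $a_i$ with $\Xi_i=1-g^2a_i^2>0$. Put $z=g^2r^2$ and $Y_i=(r^2+a_i^2)/\Xi_i$, and let $\mathcal A$ be the area of the unit $(D-2)$-sphere. The quantities in $dM=TdS+\sum\Omega_idJ_i$ are [4]

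$$S=\frac{\mathcal A}4r^{\epsilon-1}\prod_iY_i,\qquad j_i\equiv\frac{2\pi J_i}S=\frac{(1+z)a_i}{r\,\Xi_i},\qquad \Omega_i=\frac{(1+z)a_i}{r^2+a_i^2}, \tag{10}$$

$$4\pi rT=(1+z)\Big(\epsilon+2\sum_i\frac{r^2}{r^2+a_i^2}\Big)-2. \tag{11}$$

We keep the points with $T\le0$, since they contain no zeros of $\phi$.

### A. Topological number

Fix $\Omega_i\ge0$ for $i\in A$, and fix $J_i$ for $i$ in the complementary set $B$. The signs of the $\Omega_i$ do not matter, by the symmetry $a_i\to-a_i$. We divide the rotation planes into three groups:

- $n_J$ planes with fixed $J_i\ne0$;
- $n_f$ *fast* planes, with fixed $\Omega_i>g$;
- the remaining $n_0=N-n_J-n_f$ *slow* planes, with fixed $J_i=0$, fixed $\Omega_i=0$, or fixed $\Omega_i<g$.

*Change of variables.* At fixed $r$, the map $a_i\mapsto j_i$ is an increasing diffeomorphism onto $\mathbb R$, and

$$r^2j_i^2=(Y_i-r^2)(1+g^2Y_i),\quad\text{that is,}\quad \frac1{r^2}=\frac1{Y_i}+\frac{j_i^2}{Y_i(1+g^2Y_i)}. \tag{12}$$

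So $Y_i=Y(r,j_i)$ increases with $|j_i|$, obeys $r^2\le Y_i\le r^2(1+j_i^2)$, and has $\partial\ln Y_i/\partial\ln r>1$. At fixed $j$ this gives $\partial\ln S/\partial\ln r>N+\epsilon-1\ge1$. Therefore $(r,a)\mapsto(S,J)$ is an orientation preserving diffeomorphism onto $(0,\infty)\times\mathbb R^N$. It follows that $W$ is the degree of $(r,a)\mapsto(T_R,\Omega_A,J_B)$ at the prescribed value.

Given $r$ and $a_A$, the fixed $J_B$ determine $a_B$ uniquely and smoothly, because the right side of

$$S=\frac{\mathcal A}4r^{\epsilon-1}\prod_AY_i\prod_BY(r,2\pi J_i/S)$$

is nonincreasing in $S$. The determinant of $\partial J_B/\partial j_B$ is a positive multiple of $1+\sum_Bj_i\,\partial\ln Y_i/\partial j_i>0$. Eliminating $a_B$ thus preserves all winding numbers.

For $i\in A$ with $\Omega_i>0$, the parameter $a_i$ solves

$$\Omega_ia_i^2-(1+z)a_i+\Omega_ir^2=0. \tag{13}$$

The roots have product $r^2$, so $a_i^-\le r\le a_i^+$ when they are real. The derivative $\partial\Omega_i/\partial a_i$ has the sign of $r^2-a_i^2$. For $g>0$, the left side of (13) has the sign of $\Omega_i-g$ at $a_i=1/g$. This gives two cases.

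- For a slow plane, exactly one root is admissible for each $r$. It is $a_i^-$, or $0$ if $\Omega_i=0$. Eliminating it preserves winding numbers.
- For a fast plane, both roots are admissible for $0<r\le r_i$, and neither is otherwise. Here $r_i$ is the least positive root of $2\Omega_ir=1+g^2r^2$, and it decreases strictly with $\Omega_i$.

As $r\to0$, we have $a_i^-=O(r^2)$ and $a_i^+\to1/\Omega_i$.

*Small radius.* Suppose that $n$ of the fast planes take the root $a_i^+$. We claim that, as $r\to0$,

$$T_R\to+\infty\ \text{ if }\ 2(n+n_J)<D-3,\qquad \limsup T_R\le0\ \text{ otherwise.} \tag{14}$$

Write $\asymp$ for equality up to factors bounded above and below. Then

$$S\asymp r^{D-2-2n}\prod\nolimits'\,(Y_i/r^2),$$

where the product runs over the $n_J$ planes with fixed $J_i\neq0$. If $n_J\ge1$, then $D-2-2n\ge1$, and the bound $Y_i/r^2\le1+(2\pi J_i/S)^2$ forces $S\to0$. In these planes $|j_i|\to\infty$, and so $|a_i|/r\to\infty$. For any $n_J$, Eq. (11) therefore gives

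$$4\pi rT\to D-3-2(n+n_J).$$

This proves (14) unless the limit is zero.

If the limit is zero, then $S/r\asymp\prod'Y_i$. This quantity is bounded: if $S/r\to\infty$ along a sequence, then $rj_i\to0$, so $Y_i\to0$ by (12), a contradiction. Hence $r|j_i|$, and with it $|a_i|$, is bounded below in the $n_J$ planes. Eq. (11) now gives $T=O(r)$, while $S=O(r)$. So $T_R\to0$, and (14) follows.

Put

$$\nu=\lfloor(D-4)/2\rfloor=N+\epsilon-2 .$$

The first case of (14) is then $n\le\nu-n_J$.

*No fast plane.* The constraints define one curve, parametrized by $0<r<\infty$. As $r\to\infty$, we have $S\ge\mathcal Ar^{D-2}/4$, and all $a_i/r\to0$. Thus $4\pi rT=(1+z)(D-1+o(1))-2$, and $T_R\to+\infty$ if $\lambda>0$ or $g>0$. The endpoint rule gives $W=1$ if $n_J>\nu$, and $W=0$ otherwise. For $\lambda=g=0$ the limit is zero and $W$ is smaller by one.

*At least one fast plane.* Now $r$ is bounded above. The estimates leading to (14) are locally uniform in the fast $\Omega_i$, so the zeros stay in a compact set under small changes of these values. We may therefore assume that $\Omega_1$ is strictly the largest.

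The constraints then define $2^{n_f-1}$ disjoint arcs, one for each choice of roots in the other fast planes. Each arc is parametrized by $a_1\in(0,1/\Omega_1)$ through

$$r^2=\frac{a_1(1-\Omega_1a_1)}{\Omega_1-g^2a_1}.$$

If $n$ of the other fast planes take $a_i^+$, eliminating those planes multiplies the winding numbers by $(-1)^n$. The remaining Jacobian is

$$\frac{\partial(T_R,\Omega_1)}{\partial(r,a_1)}=-\frac{\partial\Omega_1}{\partial r}\frac{dT_R}{da_1}=\frac{2ra_1\Xi_1}{(r^2+a_1^2)^2}\,\frac{dT_R}{da_1},$$

where $dT_R/da_1$ is taken along the arc.

The arc starts at $r=0$ with $n$ upper roots and ends at $r=0$ with $n+1$. By (14), it contributes $(-1)^{n+1}$ if $n=\nu-n_J$, and zero otherwise. Hence

$$W=(-1)^{\nu-n_J+1}\binom{n_f-1}{\nu-n_J},$$

independently of $\lambda$. Since $\nu-n_J=n_f+n_0+\epsilon-2$, the cases with and without fast planes combine into one formula.

**Result 3.** If $\lambda>0$ or $g>0$, then at every temperature

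$$W=\begin{cases}(-1)^{n_f},&D\text{ even and }n_0=0,\ \text{ or }\ D\text{ odd and }n_0=1,\\ (-1)^{n_f}(1-n_f),&D\text{ odd and }n_0=0,\\ 0,&\text{otherwise.}\end{cases} \tag{15}$$

The number $W_R$ is the case $g=0$, in which every plane with a fixed nonzero $\Omega_i$ is fast.

### B. Reentrant phase transitions

For the rest of this section, $g=0$ and all $J_i$ are fixed. As in [5,7], the phase at a given temperature is the BH solution of least free energy. A branch is called stable if $dT_R/dS>0$.

Put $\beta=1/T$, $t_i=j_i^2/(1+j_i^2)$ and $\sigma=\sum t_i$. A dot denotes $d/d\ln S$, so that $\dot t_i=-2t_i(1-t_i)$. Eqs. (10) and (11) give

$$\omega\equiv\frac{\dot r}r=\frac{1+2\sigma}{D-2},\qquad K\equiv4\pi rT=D-3-2\sigma=(D-2)(1-\omega),$$

$$X\equiv\frac{\dot K}K=\frac4K\sum_it_i(1-t_i),\qquad b\equiv\frac{\dot\beta}\beta=\omega-X. \tag{16}$$

In particular $b<1$ wherever $T>0$.

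Take a single spin $J>0$ in $D\ge6$. Put $v=D-3$, $u=2\pi J/S$, $y=u^2$ and $\xi=2\pi\lambda J$. Here $T>0$ for all $S$, and $T_R\to+\infty$ at both ends. Since $\dot T_R/T_R=\lambda S/(1+\lambda S)-b$, the BH is stable exactly when

$$\xi>h(u)\equiv\frac{ub}{1-b}=\frac{u\,[\,v-6y+3(v-2)y^2\,]}{v^2+2(v^2+2)y+(v-2)^2y^2}. \tag{17}$$

We have $h(0)=0$ and $h(\infty)=\infty$. The derivative $h'$ has the sign of

$$\begin{aligned}\mathcal P_v(y)={}&v^3-2v(v^2+9v+2)y+(12v^3-30v^2-12v-24)y^2\\&+(18v^3-30v^2+12v-48)y^3+3(v-2)^3y^4 .\end{aligned}$$

*The case $D\ge8$.* Every coefficient of $\mathcal P_v/v^3$ is nondecreasing in $v\ge5$. Using $y^3\ge y^2/2-y/16$, we find

$$\mathcal P_5=125-720y+666y^2+1512y^3+81y^4\ \ge\ 125-814.5\,y+1422y^2>0,$$

because $814.5^2<4\cdot125\cdot1422$. So $h$ is increasing for all $D\ge8$, and $T_R$ has exactly one turning point.

*The cases $D=6,7$.* Here

$$\mathcal P_3=27-228y-6y^2+204y^3+3y^4,\qquad \mathcal P_4=64-432y+216y^2+672y^3+24y^4 .$$

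Both are negative at $y=1/3$, so by Descartes' rule each has exactly two positive roots. Thus $h$ has one local maximum $\xi_+$, followed by one local minimum $\xi_-$. We have $\xi_-=0$ for $D=6$ and $\xi_->0$ for $D=7$.

Hold $J$ fixed and vary $\lambda$. For $\xi_-<\xi<\xi_+$, the function $T_R$ has a minimum $T_1$, a maximum $T_2$ and a minimum $T_3$, at $S_1<S_2<S_3$. The small stable branch is $S_1<S<S_2$, and the large one is $S>S_3$.

As $\xi\to\xi_+$, the points $S_2$ and $S_3$ merge, so $T_3>T_1$. As $\xi\to\xi_-$, the points $S_1$ and $S_2$ merge, so $T_3<T_1$. (For $D=6$ this limit is $\lambda\to0$, in which $T_3\to0$ while $T_1$ has a positive limit.) There is therefore a least $\xi_t\in(\xi_-,\xi_+)$ at which $T_1=T_3$.

Now use

$$\frac{\partial\mathcal F}{\partial S}=\frac{T_R-1/\tau}{1+\lambda S}.$$

At $\xi=\xi_t$ and $1/\tau=T_1$ this is positive on $(S_1,S_3)$, so $\mathcal F(S_1)<\mathcal F(S_3)$. Take $\xi$ slightly below $\xi_t$. Then $T_3<T_1$, and as the temperature rises the following happens.

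1. Between $T_3$ and $T_1$, the large BH is the only stable one.
2. At $T_1$ the small branch appears. By continuity in $\xi$ it has the lower free energy, so there is a zeroth order transition.
3. At $T_2$ the large BH has the lower free energy, because $\partial\mathcal F/\partial S<0$ between the two. So there is a first order transition back to the large BH at some temperature in $(T_1,T_2)$.

Unstable BHs never dominate, since each is a local maximum of $\mathcal F$ with a lower minimum at larger $S$.

**Result 4.** With Rényi entropy, the singly spinning Myers-Perry BH has a large/small/large reentrant transition for an interval of values of $\lambda J$ in $D=6$ and $7$. In $D\ge8$ it has exactly one unstable and one stable branch for every $\lambda J>0$, and no transition between BH phases.

### C. Triple points

Let $D\ge6$. Take $J_1=\dots=J_\nu=J>0$, and set the remaining one or two angular momenta equal to $\zeta J$, with $0<\zeta\le1$. Then $K$ increases from $\epsilon-2$ to $D-3$, so $T$ has a single simple zero $S_e$ and is positive beyond it.

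Let $S_*=2\sqrt3\,\pi J$. At this entropy $t_1=\dots=t_\nu=1/4$, the other $t_i$ are at most $1/4$, and $K\ge D-3-N/2>0$. Primes below denote $d/dS$. We first choose $\zeta$ so that $\beta'$ has two equal maxima, and then deduce the triple point.

*Step 1: $\beta''(S_*)>0$ for every $\zeta$.* We have

$$\dot\omega=-X(1-\omega),\qquad \dot X=\frac{\ddot K}K-X^2,\qquad \ddot K=-8\sum_it_i(1-t_i)(1-2t_i).$$

When all $t_i\le1/4$, we have $-\ddot K/K\ge X\ge3\sigma/K$. Hence

$$\frac{S^2\beta''}\beta=b^2-b+\dot b\ \ge\ (1-\omega)(X-\omega)+2X^2,$$

and so

$$(D-2)\frac{S^2\beta''}\beta\ \ge\ \sigma-1+\frac{(1+2\sigma)^2}{D-2}+\frac{18(D-2)\sigma^2}{(D-3-2\sigma)^2}. \tag{18}$$

At $S_*$ we have $\sigma\ge\nu/4$, so $D-2\le2\nu+3<4(1+2\sigma)$. For $D\ge8$ we have $\sigma\ge1/2$, and the right side of (18) exceeds $\sigma-1+(1+2\sigma)/4\ge0$. For $D=6,7$ it is at least $-\frac34+\frac9{20}+\frac{45}{98}>0$.

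*Step 2: choice of $\zeta$.* Let $L(\zeta)$ and $U(\zeta)$ be the maxima of $\beta'$ on $(S_e,S_*]$ and on $[S_*,\infty)$, respectively.

Near $S_e$, $\beta'=-T'/T^2\to-\infty$, locally uniformly in $\zeta$. For $S\ge S_*$ we have $\beta'<\beta/S=O(S^{1/(D-2)-1})$ uniformly in $\zeta$, and $\beta'>0$ at large $S$. So both maxima exist and are continuous in $\zeta$, and $U$ is positive and bounded.

At $\zeta=1$ and $S_e<S\le S_*$, all $t_i$ equal some $t\ge1/4$, and $K<2N(1-t)$. Since $N+2\le D-2$,

$$X>2t\ \ge\ \frac{2t(N+2)}{D-2}\ \ge\ \omega .$$

Thus $L(1)<0<U(1)$.

At $\zeta=0$ we have $K\ge D-3-2\nu\ge1$ for all $S$. As $S\to0$, $b$ tends to $b_0=(2\nu+1)/(D-2)\in(0,1)$, and $\beta\asymp S^{b_0}$. So $\beta'=b\beta/S\to+\infty$. At fixed $S$, $\beta'$ is continuous in $\zeta$ near $0$, and therefore $L(\zeta)\to\infty$ as $\zeta\to0$.

Hence some $\zeta\in(0,1)$ has $L=U\equiv\kappa_c>0$, and we fix this value. By Step 1, $\beta'(S_*)<\kappa_c$. So $\beta'$ attains its global maximum $\kappa_c$ at two points $S_a<S_*<S_b$.

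*Step 3: a line with three contact points.* For $\kappa>0$ define $E_\kappa=e^{\kappa M}$ on $[S_e,\infty)$. Then

$$E_\kappa''=\kappa T^2(\kappa-\beta')E_\kappa .$$

At large $S$, $M\asymp S^{(D-3)/(D-2)}$. So $M$ grows more slowly than any increasing linear function, and $E_\kappa$ grows faster.

Let $\mathcal K$ be the set of $\kappa>0$ for which the tangent to $E_\kappa$ at some point of $[S_a,S_b]$ lies nowhere above the graph. This set has three properties.

1. It is closed in $(0,\infty)$, by compactness of $[S_a,S_b]$.
2. It contains no sufficiently small $\kappa$. Indeed $(E_\kappa-1)/\kappa\to M$ in $C^1$ on compact sets, and all tangents to $M$ on $[S_a,S_b]$ lie strictly above $M$ at one sufficiently large $S$.
3. If, for some slope $c$, all global minima of $E_\kappa-cS$ lie in $(S_a,S_b)$, then $\kappa$ is interior to $\mathcal K$. This is because the minima stay in a compact set as $\kappa$ varies slightly, and can accumulate only at minima.

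The function $E_{\kappa_c}$ is convex, analytic and not affine, so it is strictly convex. Property 3 applies to it with $c=E_{\kappa_c}'(S_*)$. Therefore $\kappa_t=\min\mathcal K$ exists, and $0<\kappa_t<\kappa_c$.

Let $c_0+c_1S$, with $c_1>0$, be a tangent that places $\kappa_t$ in $\mathcal K$, and let $\mathcal C$ be its compact set of contact points. Since $E''_{\kappa_t}<0$ at $S_a$ and $S_b$, neither point is in $\mathcal C$. So $\mathcal C$ meets $(S_a,S_b)$.

Suppose that $\min\mathcal C>S_a$. For $c<c_1$, the global minima of $E_{\kappa_t}-cS$ are at most $\min\mathcal C$, and they tend to it as $c\to c_1$. They then lie in $(S_a,S_b)$, and property 3 contradicts the minimality of $\kappa_t$. So $\min\mathcal C<S_a$. The same argument with $c>c_1$ gives $\max\mathcal C>S_b$. Thus $\mathcal C$ has at least three points. None of them is $S_e$, where $E_{\kappa_t}'=0<c_1$.

*Step 4: identification of $\lambda$.* Because $b<1$, the product $TS$ is increasing. At $S=\min\mathcal C$ this gives

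$$\kappa_tTS<\kappa_cT(S_a)S_a=b(S_a)<1,$$

and so $c_0=(1-\kappa_tTS)E_{\kappa_t}>0$. Set $\lambda=c_1/c_0$ and $\tau=\kappa_t/\lambda$. The inequality $E_{\kappa_t}\ge c_0+c_1S$ becomes

$$\mathcal F=M-\frac{\ln(1+\lambda S)}{\lambda\tau}\ \ge\ \frac{\ln c_0}{\kappa_t},$$

with equality exactly on $\mathcal C$. Rescaling all lengths changes $\lambda$ to any prescribed positive value.

**Result 5.** For every $D\ge6$ and every $\lambda>0$, there are nonzero angular momenta and a temperature at which at least three distinct Myers-Perry BHs are global minima of the Rényi free energy.

## V. Kerr-AdS BH via GB statistics

Eq. (15) with $g>0$ and $\lambda=0$ gives $W_{AdS}$. Take the same ensemble and the same fixed values in both theories. Let $n_f$ and $n_0$ refer to the flat theory, and let $n_s$ be the number of fixed angular velocities with $0<|\Omega_i|<g$. Passing to AdS replaces $(n_f,n_0)$ by $(n_f-n_s,\,n_0+n_s)$.

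If $n_s=0$, nothing changes. If $n_s\ge1$, then $W_{AdS}=0$ except when $D$ is odd, $n_0=0$ and $n_s=1$. In that case $W_{AdS}=(-1)^{n_f-1}$, which equals $W_R$ only for $n_f=2$.

**Result 6.** We have $W_R\ne W_{AdS}$ if and only if $n_s\ge1$ and one of the following holds:

- $D$ is even and $n_0=0$;
- $D$ is odd and $n_0=1$;
- $D$ is odd, $n_0=0$ and $(n_f,n_s)\ne(2,1)$.

In particular, the correspondence holds in the canonical ensemble in every dimension and for all angular momenta. It fails in every dimension in the grand canonical ensemble when all $|\Omega_i|$ lie in $(0,g)$.

Equal topological numbers need not give the same branches. For one spin in $D\ge6$, both canonical numbers are zero. Critical points of this Kerr-AdS family were computed in [6] for $D\le9$. We now show that it admits two stable branches in every $D\ge6$.

With $v=D-3$ and $y=a^2/r^2$, Eqs. (10) and (11) read

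$$4\pi rT=(1+z)\Big(v+\frac2{1+y}\Big)-2,\qquad \mathcal J\equiv\frac{8\pi g^{D-2}J}{\mathcal A}=\frac{z^{(v+1)/2}\sqrt y\,(1+y)(1+z)}{(1-yz)^2}.$$

The function $\mathcal J(y,z)$ increases in both arguments, so $y$ decreases as $r$ grows at fixed $J$. Both $r$ and $S$ are regular parameters on this curve, and they tend to infinity together. Differentiation then shows that $dT/dS$ has the sign of

$$\begin{aligned}G(y,z)={}&v\big[y(3+y^2)z^2+(1-y)(1+6y+y^2)z-1-3y^2\big]\\&+2(1+y)\big[3y(1+z^2)+(1+8y+y^2)z\big],\end{aligned} \tag{19}$$

which increases with $z$ for $y\le1$. In particular,

$$\tfrac{27}4G(\tfrac13,z)=v(7z^2+14z-9)+18z^2+68z+18,$$

$$G(\tfrac1{25},z)<v\Big(\frac{z^2}8+\frac{6z}5-1\Big)+\frac{z^2+11z+1}4 .$$

For $z_1\le\min(z_2,0.52)$ we also have

$$\frac{\mathcal J(\frac13,z_1)}{\mathcal J(\frac1{25},z_2)}<5.5\left(\frac{z_1}{z_2}\right)^{(v+1)/2}.$$

Choose the following exact values.

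| $v$ | $3,4$ | $5,\dots,8$ | $9,\dots,21$ | $\ge22$ |
|---|---|---|---|---|
| $z_1$ | 0.15 | 0.28 | 0.40 | 0.52 |
| $z_2$ | 0.40 | 0.50 | 0.60 | 0.65 |

Substitution gives

$$G(\tfrac13,z_1)>0,\qquad G(\tfrac1{25},z_2)<0,\qquad \mathcal J(\tfrac13,z_1)<\mathcal J(\tfrac1{25},z_2).$$

It suffices to check the first inequality at the largest $v$ of each finite range, and the other two at the smallest $v$ of each range. In the last column the first inequality holds because $7z_1^2+14z_1-9>0$.

The curve of fixed $J$ through $(y,z)=(\frac13,z_1)$ therefore reaches $y=\frac1{25}$ at some $z<z_2$, where $G<0$. So $T$ is increasing at one point of the curve and decreasing at a later one, and it has a local maximum between them. It also tends to $+\infty$ at both ends, by Section IV A. A generic temperature slightly below the maximum is then attained at least four times.

**Result 7.** In every $D\ge6$ there are values of $J$ and $\tau$ with at least four singly spinning Kerr-AdS BHs, at least two of them stable. By Result 4, for $D\ge8$ no choice of $\lambda$, $J$ and $\tau$ reproduces this in the flat Rényi theory.

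**TABLE I.** Topological numbers in representative ensembles. The Kerr-Sen rows include the dyon and assume $\alpha>0$.

| BH | Ensemble | Flat, GB | Flat, Rényi | AdS, GB |
|---|---|---|---|---|
| Kerr-Sen | fixed $J\ne0$ | $0$ | $1$ | $1$ |
| Kerr-Sen | fixed $J=0$, $\mathcal Q>0$ | $-\theta(T_-(0)-1/\tau)$ | $\theta(1/\tau-T_-(0))$ | $\theta(1/\tau-T_-(g))$ |
| Kerr-Sen | fixed $0<\Omega<g$, $\mathcal Q=0$ | $-1$ | $-1$ | $0$ |
| Kerr-Sen | fixed $\Omega>g$, $\mathcal Q=0$ | $-1$ | $-1$ | $-1$ |
| Myers-Perry | all $J_i$ fixed and nonzero | $0$ | $1$ | $1$ |
| Myers-Perry, $D\ge6$ | one spin, fixed $J$ | $-1$ | $0$ | $0$ |
| Myers-Perry, $D$ even | all $\Omega_i$ fixed in $(0,g)$ | $(-1)^N$ | $(-1)^N$ | $0$ |
| Myers-Perry, $D$ odd | all $\Omega_i$ fixed in $(0,g)$ | $(-1)^N(1-N)$ | $(-1)^N(1-N)$ | $0$ |

## VI. Conclusions

We have determined when the equality of Rényi and AdS topological numbers observed in [13–15] holds for dyonic Kerr-Sen and Myers-Perry BHs. Results 2 and 6 give necessary and sufficient conditions, and Table I lists the main cases.

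At fixed angular momenta, $\lambda$ and $g$ both make large BHs arbitrarily hot, and this explains the agreement. The cosmological constant has two further effects that $\lambda$ lacks. It shifts the temperature of the zero-area dilatonic solution, and it allows arbitrarily large BHs at fixed $|\Omega_i|<g$. These two effects account for every disagreement in Results 2 and 6.

For the phenomena raised in [13], the answer depends on the dimension. Triple points occur in Rényi statistics in every $D\ge6$. The reentrant transition of the singly spinning BH occurs in $D=6$ and $7$ and is absent in $D\ge8$, although the two topological numbers still agree there.

Our analysis compares solutions within each family and does not address dynamical stability. Charged rotating AdS BHs in $D>4$ remain to be treated.

## References

[1] A. Sen, Phys. Rev. Lett. 69, 1006 (1992).

[2] D. Wu, S. Q. Wu, P. Wu and H. Yu, Phys. Rev. D 103, 044014 (2021).

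[3] R. C. Myers and M. J. Perry, Annals Phys. 172, 304 (1986).

[4] G. W. Gibbons, M. J. Perry and C. N. Pope, Class. Quant. Grav. 22, 1503 (2005).

[5] N. Altamirano, D. Kubizňák and R. B. Mann, Phys. Rev. D 88, 101502 (2013).

[6] S. W. Wei, P. Cheng and Y. X. Liu, arXiv:1510.00085.

[7] N. Altamirano, D. Kubizňák, R. B. Mann and Z. Sherkatghanad, arXiv:1308.2672.

[8] V. G. Czinner and H. Iguchi, Phys. Lett. B 752, 306 (2016); Eur. Phys. J. C 77, 892 (2017).

[9] C. Promsiri, E. Hirunsirisawat and W. Liewrian, Phys. Rev. D 102, 064014 (2020).

[10] S. W. Wei, Y. X. Liu and R. B. Mann, Phys. Rev. Lett. 129, 191101 (2022).

[11] S. W. Wei, Y. X. Liu and R. B. Mann, Phys. Rev. D 110, L081501 (2024).

[12] S. W. Wei and Y. X. Liu, arXiv:2605.00037.

[13] M. Y. Zhang, H. Chen, H. Hassanabadi, Z. W. Long and H. Yang, arXiv:2312.12814.

[14] F. Barzi, H. El Moumni and K. Masmar, JHEAp 42, 63 (2024); arXiv:2408.05870.

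[15] C. W. Tong, B. H. Wang and J. R. Sun, arXiv:2310.09602.

[16] D. Wu and S. Q. Wu, Phys. Rev. D 107, 084002 (2023).

[17] W. Ai and D. Wu, arXiv:2509.03308.

[18] M. Rehan, M. S. Ali and S. G. Ghosh, arXiv:2603.24686.

[19] B. Hazarika and P. Phukon, arXiv:2405.02328.

[20] D. Wu, arXiv:2607.07364.

[21] S. W. Hawking and H. S. Reall, Phys. Rev. D 61, 024014 (2000).
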